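\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}

\title{Multicolor Ramsey lower bounds with one relaxed color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Szekeres argument bounds the Ramsey number $r(n_1+2,\dots,n_\ell+2)$ by $2\ell^{n}$, where $n=n_1+\dots+n_\ell$. We show that the base $\ell$ is optimal up to a polylogarithmic factor for every $n\ge \ell$. In particular, the growth rate $\ell^{(1-o(1))\ell(t-2)}$ is attained when the forbidden cliques have size $t$ on average. The proof gives nearly matching bounds on the minimum density of independent $s$-sets in a $K_t$-free graph, uniformly for $s\ge 2t$. The diagonal case, in which all forbidden cliques have the same size, remains open.
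\end{abstract}

\section{Introduction}

For integers $t_1,\dots,t_\ell\ge 2$, write $r(t_1,\dots,t_\ell)$ for the smallest $N$ such that every $\ell$-coloring of the edges of $K_N$ has a copy of $K_{t_i}$ in color $i$ for some $i$. We abbreviate $r(t,\dots,t)$ to $r(t;\ell)$. All logarithms are natural.

The argument of Erd\H{o}s and Szekeres \cite{ES} shows that
\begin{equation}
\label{eq:ES}
r(n_1+2,\dots,n_\ell+2)\ \le\ 2\,\ell^{\,n_1+\dots+n_\ell}.
\end{equation}
On the diagonal this was improved by Balister et al.\ \cite{BBCGHMST}, and the dependence on $\ell$ was later sharpened in \cite{NT,YM,Jo}. All of these bounds have the form $((1-o(1))\ell)^{\ell t}$ as $\ell\to\infty$.

The lower bounds for large $t$ look very different. Starting from the product coloring of Abbott \cite{Abbott}, a series of papers by Conlon and Ferber \cite{CF}, Wigderson \cite{Wig}, Sawin \cite{Sawin}, Campos and Pohoata \cite{CP}, and Attwa, L\'opez Vidal and Morris \cite{ALM} raised the constant $c$ in a bound of the form $2^{c\ell t}$. Brada\v{c} \cite{Bradac} then proved that $r(t;\ell)=\Omega(2^{(\ell-1)t/2})$. The basic question left open by this work is whether the correct base is a constant or is close to $\ell$.

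The right-hand side of \eqref{eq:ES} depends only on the \emph{total} size of the forbidden cliques. In this note we answer the question in that form. Let
\[
M(n;\ell)\coloneqq\max\big\{r(n_1+2,\dots,n_\ell+2)\ :\ n_i\in\mathbb Z_{\ge 0},\ n_1+\dots+n_\ell=n\big\}.
\]

\begin{theorem}
\label{thm:total}
There is an absolute constant $c>0$ such that for all $n\ge \ell\ge 2$,
\[
\left(\frac{c\,\ell}{\log^4\ell}\right)^{n}\ \le\ M(n;\ell)\ \le\ 2\,\ell^{\,n}.
\]
\end{theorem}

Thus $\log M(n;\ell)=(1+o(1))\,n\log\ell$ as $\ell\to\infty$, uniformly in $n\ge \ell$. In the colorings behind Theorem~\ref{thm:total}, a single color is allowed larger cliques than the rest. Relaxing that one color by a constant factor already changes the contribution of every other color. To state this, put
\[
\beta(C)\coloneqq \frac{C}{10^{6}\log^3 C}\qquad (C\ge 2).
\]

\begin{theorem}
\label{thm:relaxed}
Let $\ell\ge 2$, let $t_1,\dots,t_{\ell-1}\ge 2$, and let $s\ge 2\max_i t_i$. Then
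\[
r(t_1,\dots,t_{\ell-1},s)\ \ge\ \prod_{i=1}^{\ell-1}\beta(s/t_i)^{\,t_i-2}.
\]
In particular, for every $A>1$ there is an integer $C$ such that, for all $\ell\ge 2$ and $t\ge 3$,
\[
r(\underbrace{t,\dots,t}_{\ell-1},Ct)\ \ge\ A^{(\ell-1)(t-2)}.
\]
\end{theorem}

These results do not improve the lower bound for $r(t;\ell)$ itself, and we have not been able to remove the relaxed color. They do bear on the diagonal problem in two ways.

First, suppose that $\log r(t_1,\dots,t_\ell)\le \Phi(t_1,\dots,t_\ell)$ for all $t_i\ge 2$, where $\Phi$ is symmetric and concave on $[2,\infty)^\ell$. The entropy form of the Erd\H{o}s--Szekeres bound is an example. Among vectors with a given sum, $\Phi$ is largest on the diagonal, so Theorem~\ref{thm:total} forces
\[
\Phi(t,\dots,t)\ \ge\ \ell(t-2)\big(\log\ell-4\log\log\ell-O(1)\big)\qquad(t\ge 3).
\]
Hence no bound of this shape can prove that $r(t;\ell)\le \ell^{(1-\varepsilon)\ell t}$ for all large $\ell$ and $t$.

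Second, the Diagonal Conjecture (see Liang, Radziszowski and Xu \cite{LRX}) asserts that a Ramsey number does not decrease when two of its clique sizes are moved closer together with their sum fixed. If this monotonicity holds, then $r(t;\ell)=M(\ell(t-2);\ell)$, and Theorem~\ref{thm:total} gives $r(t;\ell)=\ell^{(1-o(1))\ell(t-2)}$ as $\ell\to\infty$, uniformly in $t\ge3$.

\medskip
We now describe the proof. As in \cite{Sawin,CP}, for a graph $G$ consider the probability that $s$ vertices, sampled uniformly and independently, span no edge. Let $c_{s,t}$ be the infimum of this probability over all $K_t$-free graphs. The following reduction is the random homomorphism argument of Alon and R\"odl \cite{AR} and Wigderson \cite{Wig}, written in Sawin's notation.

\begin{proposition}
\label{prop:reduction}
For all $t_1,\dots,t_{\ell-1},s\ge 2$,
\[
r(t_1,\dots,t_{\ell-1},s)\ \ge\ \prod_{i=1}^{\ell-1}c_{s,t_i}^{-1/s}.
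\]
\end{proposition}

To see this, let $N$ be the integer part of the right-hand side, which is finite by \eqref{eq:lower} below. Then $\binom Ns\prod_i c_{s,t_i}\le 1/s!<1$. We can therefore choose $K_{t_i}$-free graphs $G_i$ whose probabilities $p_i$ satisfy $\binom Ns\prod_i p_i<1$. Take independent uniformly random maps $f_i:[N]\to V(G_i)$. Give the pair $uv$ the least color $i<\ell$ for which $f_i(u)f_i(v)\in E(G_i)$, and give it color $\ell$ if there is no such $i$. For $i<\ell$, color $i$ contains no $K_{t_i}$. The expected number of copies of $K_s$ in color $\ell$ is $\binom Ns\prod_i p_i<1$, so some choice of the maps produces none.

\medskip
\noindent{\bf Bounds for $c_{s,t}$.}
The papers \cite{Sawin,CP,ALM} apply this argument with $s=t$. It cannot produce a growing base there, since Proposition~\ref{prop:reduction} with $\ell=2$ shows that $c_{t,t}^{-1/t}\le r(t;2)\le 4^t$. The situation changes once $s/t$ is a large constant.

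\begin{theorem}
\label{thm:cst}
Let $t\ge 3$ and $s\ge 2t$, and put $C=s/t$. Then
\[
\left(e^3C\right)^{-s(t-2)}\ \le\ c_{s,t}\ \le\ \beta(C)^{-s(t-2)}.
\]
\end{theorem}

So $\log(1/c_{s,t})=(1+o(1))\,s(t-2)\log(s/t)$ whenever $s/t\to\infty$, however $t$ varies.

The graphs used for the upper bound are due to Brada\v{c} \cite{Bradac}. He used them to prove that $r(t,s)\ge s^{t-1-o(1)}$ for fixed $t$, and that $r(t,s)\ge (s/t)^{(1-o(1))t}$ when both $t$ and $s/t$ tend to infinity. He credits the step giving the exponent $t-1$ to an internal model at OpenAI. Our counting follows the container method of \cite{Bradac}, which goes back to \cite{AR}. What we add is a single estimate with the exact exponent $t-2$ whose loss depends only on the ratio $s/t$, together with its consequences for a growing number of colors.

\section{Ordered incidence graphs}
\label{sec:models}

Let $q$ be a prime power and $d\ge 2$. A \emph{point} of $\F_q^d$ is a one-dimensional subspace, and a \emph{hyperplane} is a subspace of dimension $d-1$. We write $x\in H$ when the point $x$ is contained in the subspace $H$.

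\begin{definition}[Brada\v{c} \cite{Bradac}]
Let $t\ge 3$.
\begin{itemize}
\item The digraph $A(t,q)$ has as vertices the point--hyperplane pairs $(x,H)$ in $\F_q^{t-1}$ with $x\notin H$. There is an arc from $(x,H)$ to $(x',H')$ if $x\in H'$.
\item The digraph $B(t,q)$ has as vertices the point--hyperplane pairs $(x,H)$ in $\F_q^{t}$ with $x\in H$. There is an arc from $(x,H)$ to $(x',H')$ if $x\in H'$ and $x'\notin H$.
\end{itemize}
\end{definition}

Counting hyperplanes first and then points gives
\begin{equation}
\label{eq:sizes}
|V(A(t,q))|\ge q^{2t-4},\qquad |V(B(t,q))|\ge q^{2t-3}.
\end{equation}

Call a sequence $v_1,\dots,v_m$ of vertices of a digraph \emph{full} if there is an arc from $v_i$ to $v_j$ for all $i<j$. Call it \emph{free} if there is no such arc for any $i<j$. Repetitions are allowed. Neither digraph above has a full sequence of length $t$. Suppose that $(x_1,H_1),\dots,(x_t,H_t)$ were one.

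In $A(t,q)$, the hyperplane $H_j$ contains $x_1,\dots,x_{j-1}$ but not $x_j$. The $t$ points would then be linearly independent in $\F_q^{t-1}$, which is impossible.

In $B(t,q)$, for $j\ge 2$ the hyperplane $H_{j-1}$ contains $x_1,\dots,x_{j-1}$ but not $x_j$. The $t$ points would again be independent. But they all lie in $H_t$, which has dimension $t-1$.

The next lemma turns such a digraph into a bound on $c_{s,t}$. An \emph{extension} of a free sequence is a vertex whose addition at the end keeps the sequence free.

\begin{lemma}
\label{lem:marking}
Let $D$ be a digraph with no full sequence of length $t$, and let $0<\eta\le 1$ and $0\le w\le s$. Suppose that for every free sequence, including the empty one, at most $\eta|V(D)|$ of its extensions are declared \emph{marked}. Suppose also that every free sequence has at most $w$ terms that are unmarked extensions of the part preceding them. Then
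\[
c_{s,t}\ \le\ 2^s\eta^{\,s-w}.
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_s$ be independent uniform vertices of $D$. If this sequence is free, then at least $s-w$ of its terms are marked. Conditional on the earlier terms, each term is a marked extension with probability at most $\eta$. A union bound over the set of marked positions shows that the sequence is free with probability at most $2^s\eta^{s-w}$.

Now define a graph $G_m$ on $V(D)\times[m]$ by joining $(u,i)$ to $(v,j)$ whenever $i<j$ and $D$ has an arc from $u$ to $v$. A copy of $K_t$ in $G_m$ would give a full sequence of length $t$, so $G_m$ is $K_t$-free. The second coordinates of $s$ random vertices of $G_m$ are distinct with probability at least $1-s^2/m$. Condition on their values, assumed distinct, and sort by them. The first coordinates are still independent and uniform, and the vertices span no edge exactly when the sorted sequence is free. Hence $c_{s,t}\le 2^s\eta^{s-w}+s^2/m$, and we let $m\to\infty$.
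\end{proof}

We also need the standard mixing property of points and hyperplanes. For a nonempty set $U$ of hyperplanes, let $\deg_U(x)$ be the number of members of $U$ containing $x$. We call $x$ \emph{poor for $U$} if $\deg_U(x)\le |U|/(4q)$.

\begin{lemma}
\label{lem:mixing}
Let $U$ be a nonempty set of hyperplanes of $\F_q^d$, where $d\ge 2$.
\begin{enumerate}
\item[(i)] At most $16q^d/|U|$ points are poor for $U$.
\item[(ii)] Every set $X$ of points satisfies
\[
\sum_{x\in X}\deg_U(x)\ \le\ \frac{|X||U|}{q}+\sqrt{q^{d-2}|X||U|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P_j=(q^j-1)/(q-1)$ for the number of points in a $j$-dimensional space. Put $\rho=P_{d-1}/P_d$, so that $1/(2q)\le\rho\le 1/q$ and the average of $\deg_U$ is $\rho|U|$. Two distinct hyperplanes share $P_{d-2}$ points, and $P_{d-1}-P_{d-2}=q^{d-2}$. Therefore
\[
\sum_x\deg_U(x)^2=q^{d-2}|U|+P_{d-2}|U|^2.
\]
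Since $P_{d-2}P_d\le P_{d-1}^2$, this gives
\[
\sum_x\big(\deg_U(x)-\rho|U|\big)^2\ \le\ q^{d-2}|U|.
\]
Each poor point contributes at least $|U|^2/(16q^2)$ to the left-hand side, which proves (i). Part (ii) follows from the same inequality by Cauchy--Schwarz.
\end{proof}

\section{Bounding $c_{s,t}$ using the incidence graphs}
\label{sec:proof}

The two digraphs have complementary weaknesses. Using $A(t,q)$ costs a factor of $q$ in $\eta$, which is harmless when $t>\log q$. Using $B(t,q)$ costs a factor of $t$ in $w$, which is harmless when $t\le\log q$. Choosing between them gives an estimate that holds for every $t$.

\begin{proposition}
\label{prop:main}
Let $t\ge 3$, let $q\ge 576$ be a prime power, and let $s\ge 17qt\log^3q$. Then
\[
c_{s,t}\ \le\ \left(\frac{1152e}{q}\right)^{s(t-2)}.
\]
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:marking} with
\begin{equation}
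\label{eq:parameters}
\eta=\left(\frac{576}{q}\right)^{t-2},\qquad w=17qt\log^2q.
\end{equation}
In both cases we use the following fact. If a set starts with at most $q^t$ elements and never grows, then there are at most $\delta^{-1}t\log q+1$ steps at which it is nonempty and loses at least a $\delta$-fraction of its elements.

\medskip
\noindent\textbf{The case $t>\log q$.}
We use $A(t,q)$. Given a free sequence, let $U$ be the set of hyperplanes that contain none of its points. A vertex $(x,H)$ is an extension exactly when $H\in U$. Mark it if $x$ is poor for $U$.

By Lemma~\ref{lem:mixing}(i) with $d=t-1$, there are at most $16q^{t-1}$ marked extensions. By \eqref{eq:sizes}, their proportion among all vertices is at most
\[
16q\cdot q^{-(t-2)}\ \le\ 16e^t\,q^{-(t-2)}\ \le\ \left(\frac{16e^3}{q}\right)^{t-2}\ \le\ \eta.
\]
An unmarked extension removes more than a $1/(4q)$-fraction of the nonempty set $U$. So a free sequence has at most $4qt\log q+1\le w$ unmarked terms.

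\medskip
\noindent\textbf{The case $t\le\log q$.}
We use $B(t,q)$. Given a free sequence $(x_1,H_1),\dots,(x_m,H_m)$, associate to each hyperplane $H$ the subspace
\[
L(H)\coloneqq\bigcap_{i:\,x_i\in H}H_i,
\]
where the empty intersection is $\F_q^t$. A vertex $(x,H)$ is an extension exactly when $x\in L(H)$. For $1\le j\le t$, put
\[
Z_j=\{H:\dim L(H)=j\},\qquad U_j=Z_j\cup\dots\cup Z_t.
\]
As the sequence is extended, each subspace $L(H)$ can only shrink, and hence so can each set $U_j$.

For every $r\ge 1$ with $Z_r\ne\emptyset$, choose an index $j=j(r)$ with $r\le j\le t$ that maximizes $2^j|Z_j|$. Then
\begin{equation}
\label{eq:level}
0<|Z_r|\le 2^t|Z_j|\qquad\text{and}\qquad |U_j|\le 2|Z_j|.
\end{equation}
Call a hyperplane \emph{popular for $Z_j$} if it contains $L(H')$ for more than $|Z_j|/(8q)$ of the hyperplanes $H'\in Z_j$. We mark an extension $(x,H)$ with $H\in Z_r$ if $x$ is poor for $Z_{j(r)}$ or $H$ is popular for $Z_{j(r)}$.

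To count the marked extensions, fix $r$ and write $j=j(r)$. Let $X$ be the set of points that are poor for $Z_j$. Lemma~\ref{lem:mixing}(i) and \eqref{eq:level} give $|X||Z_r|\le 16\cdot2^tq^t$. By Lemma~\ref{lem:mixing}(ii), the number of incident pairs in $X\times Z_r$ is therefore at most
\[
\big(16\cdot 2^t+4\cdot2^{t/2}\big)q^{t-1}\ \le\ 20\cdot2^tq^{t-1}.
\]
Next, a $j$-dimensional subspace lies in at most $2q^{t-j-1}$ hyperplanes. By double counting, at most $16q^{t-j}$ hyperplanes are popular for $Z_j$. If such a hyperplane $H$ belongs to $Z_r$, then $L(H)$ has at most $2q^{r-1}$ points. Since $r\le j$, this accounts for at most $32q^{t-1}\le 4\cdot 2^tq^{t-1}$ further extensions. Summing over $r$ and using \eqref{eq:sizes}, the proportion of marked extensions is at most
\[
24\,t\,2^t\,q^{-(t-2)}\ \le\ \eta,
\]
because $24\,t\,2^t\le 576^{t-2}$ for all $t\ge 3$.

Now consider an unmarked extension $(x,H)$, with $H\in Z_r$ and $j=j(r)$. More than $|Z_j|/(4q)$ hyperplanes $H'\in Z_j$ contain $x$, and at most $|Z_j|/(8q)$ of these satisfy $L(H')\subseteq H$. For each of the others, appending $(x,H)$ replaces $L(H')$ by its proper subspace $L(H')\cap H$, so $H'$ leaves $U_j$. By \eqref{eq:level}, the nonempty set $U_j$ loses at least a $1/(16q)$-fraction of its elements. There are $t$ possible values of $j$. Hence the number of unmarked terms in a free sequence is at most
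\[
t\,(16qt\log q+1)\ \le\ 17qt^2\log q\ \le\ w.
\]

\medskip
\noindent\textbf{Consequences for $c_{s,t}$.}
In both cases Lemma~\ref{lem:marking} applies with the parameters \eqref{eq:parameters}. The hypothesis on $s$ says that $w\log q\le s$, so $\eta^{-w}\le q^{w(t-2)}\le e^{s(t-2)}$. Therefore
\[
c_{s,t}\ \le\ 2^s\,e^{s(t-2)}\left(\frac{576}{q}\right)^{s(t-2)}\ \le\ \left(\frac{1152e}{q}\right)^{s(t-2)}.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:cst}]
We begin with the upper bound. Put $Q=C/(17\log^3C)$, and note that $Q\le C$ since $C\ge2$. If $Q<1024$, then $\beta(C)<1$ and there is nothing to prove. Otherwise let $q$ be the largest power of $2$ not exceeding $Q$. Then $q\ge1024$ and $17qt\log^3q\le Ct=s$, so Proposition~\ref{prop:main} applies. It gives the claimed bound, because
\[
\frac{q}{1152e}\ \ge\ \frac{C}{34\cdot1152e\,\log^3C}\ \ge\ \beta(C).
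\]

For the lower bound we use the counting form of the Erd\H{o}s--Szekeres argument. We claim that for every $p\in(0,1)$, $s\ge1$ and $t\ge2$,
\begin{equation}
\label{eq:lower}
c_{s,t}\ \ge\ p^{\,s(t-2)}(1-p)^{\binom s2}.
\end{equation}
This holds when $s=1$ or $t=2$, since then $c_{s,t}=1$. Otherwise let $G$ be a $K_t$-free graph.

Suppose that some vertex has at least $p|V(G)|$ neighbors. All $s$ sampled vertices fall in its neighborhood with probability at least $p^s$, and that neighborhood is $K_{t-1}$-free. So the sample spans no edge with probability at least $p^sc_{s,t-1}$.

If there is no such vertex, then the last $s-1$ sampled vertices are all non-adjacent to the first with probability at least $(1-p)^{s-1}$. So the sample spans no edge with probability at least $(1-p)^{s-1}c_{s-1,t}$.

Thus \eqref{eq:lower} follows by induction on $s+t$. Finally, take $p=1/C\le1/2$. Since $t\ge3$, we have $(1-p)^{\binom s2}\ge e^{-ps^2}=e^{-st}\ge e^{-3s(t-2)}$, which gives the lower bound.
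\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
Theorem~\ref{thm:cst} gives $c_{s,t_i}^{-1/s}\ge\beta(s/t_i)^{t_i-2}$ when $t_i\ge3$, and both sides equal $1$ when $t_i=2$. The first assertion now follows from Proposition~\ref{prop:reduction}. For the second, choose an integer $C\ge2$ with $\beta(C)\ge A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
We first recall why \eqref{eq:ES} holds. Consider a coloring with no $K_{n_i+2}$ in color $i$ for any $i$, and fix a vertex. Its neighborhood in color $i$ is empty if $n_i=0$. Otherwise that neighborhood satisfies the same condition with $n_i$ replaced by $n_i-1$. By induction on $n$, the coloring has at most $1+\ell+\dots+\ell^n<2\ell^n$ vertices.

For the lower bound we may assume that $\ell$ is large, by decreasing $c$. Put $n_\ell=\lceil n/\log\ell\rceil$, and divide $n-n_\ell$ as evenly as possible into $n_1,\dots,n_{\ell-1}$. Let $s=n_\ell+2$, and let $t_i=n_i+2$ for $i<\ell$. Since $n\ge\ell$, we have $n_\ell\le2n/\log\ell$ and
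\[
t_i\ \le\ \frac{n}{\ell-1}+3\ \le\ \frac{5n}{\ell},
\qquad\text{so that}\qquad
\frac{s}{t_i}\ \ge\ \frac{\ell}{5\log\ell}.
\]
The function $\beta$ is increasing on $[e^3,\infty)$. Hence $\beta(s/t_i)\ge b$ for every $i<\ell$, where $b=\ell/(5\cdot10^6\log^4\ell)$. As $b\le\ell$, Theorem~\ref{thm:relaxed} yields
\[
M(n;\ell)\ \ge\ b^{\,n-n_\ell}\ \ge\ b^{\,n}\,\ell^{-2n/\log\ell}\ =\ \left(e^{-2}b\right)^n,
\]
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abbott}
H.~L. Abbott, \emph{A note on Ramsey's theorem}, Canad. Math. Bull. \textbf{15} (1972), 9--10.

\bibitem{AR}
N.~Alon and V.~R\"odl, \emph{Sharp bounds for some multicolor Ramsey numbers}, Combinatorica \textbf{25} (2005), 125--141.

\bibitem{ALM}
Y.~Attwa, A.~L\'opez Vidal and P.~Morris, \emph{A note on multicolour Ramsey numbers and random sphere graphs}, arXiv:2602.02155.

\bibitem{BBCGHMST}
P.~Balister, B.~Bollob\'as, M.~Campos, S.~Griffiths, E.~Hurley, R.~Morris, J.~Sahasrabudhe and M.~Tiba, \emph{Upper bounds for multicolour Ramsey numbers}, J. Amer. Math. Soc. \textbf{39} (2026), 765--780.

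\bibitem{Bradac}
D.~Brada\v{c}, \emph{Off-diagonal Ramsey numbers}, arXiv:2605.28793.

\bibitem{CP}
M.~Campos and C.~Pohoata, \emph{An update on multicolor Ramsey lower bounds}, arXiv:2601.15183.

\bibitem{CF}
D.~Conlon and A.~Ferber, \emph{Lower bounds for multicolor Ramsey numbers}, Adv. Math. \textbf{378} (2021), 107528.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{Jo}
S.~Jo, \emph{An improved upper bound for multicolour Ramsey numbers}, arXiv:2609.04596.

\bibitem{LRX}
M.~Liang, S.~Radziszowski and X.~Xu, \emph{On a diagonal conjecture for classical Ramsey numbers}, Discrete Appl. Math. \textbf{267} (2019), 195--200.

\bibitem{NT}
I.~Narang and Y.~Tang, \emph{Schrijver number quasi-tensorization and multicolor Ramsey bounds via robust OR polynomials}, arXiv:2607.25023.

\bibitem{Sawin}
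W.~Sawin, \emph{An improved lower bound for multicolor Ramsey numbers and a problem of Erd\H{o}s}, J. Combin. Theory Ser. A \textbf{188} (2022), 105579.

\bibitem{Wig}
Y.~Wigderson, \emph{An improved lower bound on multicolor Ramsey numbers}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2371--2374.

\bibitem{YM}
G.~Yang and Y.~Mao, \emph{Multicolour Ramsey numbers and a conjecture of Morris}, arXiv:2608.01962.

\end{thebibliography}

\end{document}
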